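\documentclass[11pt]{amsart}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title[The $p$-form scattering matrix for general metrics]{The $p$-form scattering matrix for general asymptotically conic metrics}
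\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, modulo smoothing operators, the scattering matrix of the Hodge Laplacian on co-closed $p$-forms for every smooth asymptotically conic metric in dimension $n\geq3$. It is a classical Fourier integral operator associated with the time-$\pi$ geodesic flow of the cross-section. Charalambous and Waters proved this for metrics which are conic to infinite order; in general the principal symbol contains a further phase. A perturbation of the cone of order $k$ changes the scattering matrix by a Fourier integral operator of order $1-k$, and couples the closed and co-closed channels at order $-k$. We compute both symbols and show that both orders are sharp. For a large class of cross-sections we deduce that the scattering matrix at one energy determines the Taylor series of the metric at infinity, and we characterize the metrics for which the two Maxwell polarizations decouple.
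\end{abstract}

\maketitle

\section{Introduction}

Melrose and Zworski \cite{MZ} proved that the scalar scattering matrix of an asymptotically conic manifold quantizes the geodesic flow of the cross-section at time $\pi$. Charalambous and Waters \cite{CW} recently obtained the corresponding statement for co-closed differential forms, provided that the metric agrees with an exact cone to infinite order. In this paper we remove that hypothesis, and we compute how the deviation from the cone enters the scattering matrix.

Let $M$ be the interior of a compact connected manifold of dimension $n\geq3$ with boundary $N$. We consider metrics which on the end $Z=(0,\epsilon_1)\times N$ are given by
\begin{equation}\label{metric}
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}=dr^2+r^2h(x),\qquad r=\frac1x,\qquad h(x)\sim h_0+xh_1+x^2h_2+\cdots,
\end{equation}
with $h(x)$ a family of metrics on $N$ smooth up to $x=0$. Every metric considered in \cite{MZ} can be written in this way \cite[Lemma~2.2]{GLT}. The tangential scattering matrix $\cS_M(\lambda)$, $\lambda>0$, sends the incoming coefficient of a co-closed solution of $\Delta_pu=\lambda^2u$ to its outgoing coefficient, and so acts on $p$-forms on $N$. Let $\Pi_\cl$ be the orthogonal projection onto the exact forms of $(N,h_0)$, and let $\Pi_\cc=\Id-\Pi_\cl$. The scattering matrix of the exact cone is
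\begin{equation}\label{model}
\cS_0=-ie^{-i\pi\sqrt{(\frac n2-p-1)^2+\Delta_N}}\,\Pi_\cc+ie^{-i\pi\sqrt{(\frac n2-p)^2+\Delta_N}}\,\Pi_\cl .
\end{equation}
By \cite[Theorem~3.3]{CW}, the difference $\cS_M(\lambda)-\cS_0$ is smoothing if $h(x)-h_0=O(x^\infty)$. If $h(x)-h_0=O(x^{n_0})$ with $n_0\geq3$, the same theorem says that it maps $H^{-s}$ to $L^2$ for $s<n_0-1$. The Fourier integral structure is obtained there in the first case only.

Our main result, Theorem~\ref{main}, assumes nothing beyond \eqref{metric}. For a symmetric $2$-tensor $q$ and a unit speed geodesic $\gamma$ of $(N,h_0)$, put
\[
\cI_kq(\gamma)=\int_0^\pi q(\dot\gamma(s),\dot\gamma(s))\sin^ks\,ds .
\]
We show that $\cS_M(\lambda)$ is always a classical Fourier integral operator, with principal symbol
\[
e^{\frac{i\lambda}2\cI_1h_1}\,\tau_\pi(-i\pi_\cc+i\pi_\cl).
\]
Here $\tau_\pi$ is parallel transport along $\gamma$, and $\pi_\cc,\pi_\cl$ are the symbols of the two projections. If $h(x)-h_0=O(x^k)$, $k\geq1$, then $\cS_M(\lambda)-\cS_0$ is a Fourier integral operator of order $1-k$. This gives the endpoint $s=n_0-1$ in the estimate of \cite{CW}, and no larger $s$ is possible in general.

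The two channels in \eqref{model} do not remain separate on $M$. We show that the off-diagonal blocks of $\cS_M(\lambda)$ have order $-k$, one lower than the remainder as a whole. Their symbol integrates $h_k(\dot\gamma,w)$, with $w$ parallel and normal to $\gamma$, so it is a weighted version of the mixed ray transform of \cite{Sh}. The order of the coupling is in fact governed by the Hodge star of $h(x)$ on $p$-forms, which in middle degree sees only the conformal class.

In the scalar case, the proof in \cite{MZ} was simplified and extended by Vasy \cite{Va}. Ito and Nakamura \cite{IN} gave a time-dependent proof, which also treats coefficients satisfying only symbol estimates. Joshi and S\'a Barreto \cite{JSB1,JSB2} found the order of the difference of two scalar scattering matrices and related its symbol to a weighted ray transform. Part (ii) of Theorem~\ref{main} extends their result to forms, while part (iii), on the coupling, has no scalar counterpart.

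Our proof does not use the scalar theorems. We write generalized eigenforms as integrals $\sqrt r\int e^{-i\lambda r\cos s}F(s)\,ds$, as in Sommerfeld's classical representation of cylinder functions. Multiplication by $x$ then becomes an operator of order $-1$ on $F$. The Helmholtz equation becomes a wave equation on $N$ with time $s$, and the scattering matrix is $-i$ times its propagator from $s=0$ to $s=\pi$. To find the coupling we apply the same construction to the normal component of the eigenform, which plays the role of a Debye potential.

We then turn to inverse questions. Under a non-resonance condition on $(N,h_0)$, Theorem~\ref{inverse} shows that $\cS_M(\lambda)$, for one $\lambda$ and one $p$, determines all the $h_j$ up to an unavoidable translation of $r$. The condition holds if $h_0$ has no conjugate points, and it holds for all but countably many dilations of any $h_0$. For $p=0$ such a result was proved in \cite{JSB2} when $h_1$ is given and $N$ is a sphere of unit or irrational radius or a real projective space. Guillarmou, Lassas and Tzou \cite{GLT} recover the Taylor series from the classical scattering map when $h_0$ is negatively curved or its time-$\pi$ flow is ergodic. Finally, for Maxwell's equations ($n=3$, $p=1$) and under the same condition, Theorem~\ref{maxwell} shows that the channels decouple modulo smoothing operators exactly when $h(x)$ is conformal to $h_0$ to infinite order.

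\section{Methods}

We fix $\lambda>0$ and $0\leq p\leq n-1$, and set $c=\frac n2-p$. We write $\Lambda^j$ for the complexification of $\Lambda^jT^*N$, and a prime for $\partial_r$. Inner products, traces and geodesics on $N$, the operators $\delta_N$ and $\Delta_N$, and the identification of vectors with covectors all refer to $h_0$.

\subsection{The Laplacian on forms on the end}

Let $\kappa(x)$ be the positive endomorphism of $\Lambda^\bullet$ defined by
\[
\langle\alpha,\beta\rangle_{h(x)}\,d\mathrm{vol}_{h(x)}=\langle\kappa(x)\alpha,\beta\rangle\,d\mathrm{vol}_{h_0},
\]
and let $\kappa_j$ be its restriction to $\Lambda^j$. Locally $\kappa=*_{h_0}^{-1}*_{h(x)}$. Let $t(x)$ solve $\partial_xt=-\frac12\kappa^{-1}(\partial_x\kappa)t$ with $t(0)=\Id$. Differentiation shows that $t^*\kappa t=\Id$, and hence $t^{-1}\partial_xt=-\frac12t^*(\partial_x\kappa)t$ is self-adjoint. Let $a$ act on $\Lambda^j$ as multiplication by $\frac{n-1}2-j$. On $Z$ we identify the $p$-form
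\begin{equation}\label{ident}
u=r^{-a}tu_1+dr\wedge r^{-a}tu_2
\end{equation}
with the section $(u_1,u_2)$ of $\Lambda^p\oplus\Lambda^{p-1}$. This identification is unitary onto $L^2(dr\,d\mathrm{vol}_{h_0})$. It agrees with that of \cite{CW} up to the sign of $u_2$ and a factor $\Id+O(x)$, so it leads to the same tangential scattering matrix.

\begin{defi}
A smooth family $L(x)$, $0\leq x<\epsilon_1$, of second order differential operators on a Hermitian bundle $\mathcal V\to N$ is \emph{admissible} if its principal symbol is $|\xi|^2_{h(x)}\Id$ and $L(0)-\nabla^*\nabla$ has order zero for a unitary connection $\nabla$ on $\mathcal V$. We then set
\[
P_L=-\partial_r^2+x^2\bigl(L(x)-\tfrac14\bigr)-\lambda^2 .
\]
\end{defi}

\begin{lem}\label{normal}
On $Z$ we have $\Delta_p-\lambda^2=P_L$ for a formally self-adjoint admissible family $L=L_h$. Its value at $x=0$ and its connection are
\begin{equation}\label{L0}
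L_0=\begin{pmatrix}\Delta_N+(c-1)^2&-2d_N\\-2\delta_N&\Delta_N+(c+1)^2\end{pmatrix},\qquad
\nabla_w=\nabla^{\mathrm{LC}}_w+\begin{pmatrix}0&w\wedge\\-\iota_w&0\end{pmatrix}.
\end{equation}
If $h-\tilde h=O(x^k)$ with $k\geq1$, then $L_h-L_{\tilde h}=O(x^k)$.
\end{lem}

\begin{proof}
Put $D=t^{-1}d_Nt$ and $\Theta=a+xt^{-1}\partial_xt=\Theta^*$. Differentiating \eqref{ident} and taking adjoints gives
\begin{equation}\label{ddelta}
d=\begin{pmatrix}xD&0\\ \partial_r-x\Theta&-xD\end{pmatrix},\qquad
\delta=\begin{pmatrix}xD^*&-\partial_r-x\Theta\\0&-xD^*\end{pmatrix}.
\end{equation}
Since $t$ is unitary from $L^2(h_0)$ to $L^2(h(x))$, we have $DD^*+D^*D=t^{-1}\Delta_{h(x)}t$. Multiplying out $d\delta+\delta d$ and using $\partial_r=-x^2\partial_x$, we find
\[
L(x)=t^{-1}\Delta_{h(x)}t+\Theta^2+\tfrac14+\begin{pmatrix}-\partial_x(x\Theta)&C\\C^*&\partial_x(x\Theta)\end{pmatrix},\qquad C=[\Theta,D]-\partial_x(xD).
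\]
At $x=0$ we have $\Theta=a$ and $C=-2d_N$, which gives $L_0$. For a skew $\Gamma$, the connection $\nabla=\nabla^{\mathrm{LC}}+\Gamma$ satisfies $\nabla^*\nabla=\Delta_N-2\sum\Gamma(e_j)\nabla^{\mathrm{LC}}_{e_j}$ modulo terms of order zero, where $e_j$ is an orthonormal frame. The formulas $d_N=\sum e_j\wedge\nabla^{\mathrm{LC}}_{e_j}$ and $\delta_N=-\sum\iota_{e_j}\nabla^{\mathrm{LC}}_{e_j}$ now give $\nabla$. Finally, a change of $h$ by $O(x^k)$ changes $\kappa$, $t$, $D$ and $\Theta$ by $O(x^k)$, and hence also $L$.
\end{proof}

We call a section $u$ of $\mathcal V$ over $Z$ a \emph{wave} if $u=e^{-i\lambda r}u_-(x)+e^{i\lambda r}u_+(x)$ with $u_\pm$ smooth up to $x=0$. Its \emph{incoming} and \emph{outgoing coefficients} are $u^-=u_-(0)$ and $u^+=u_+(0)$. A smooth form on $M$ is a wave if its restriction to $Z$ is one. For every admissible $L$,
\begin{equation}\label{recursion}
P_L(e^{\pm i\lambda r}x^jf)=e^{\pm i\lambda r}\bigl(\pm2i\lambda j\,x^{j+1}f+O(x^{j+2})\bigr),\qquad f\in C^\infty(N;\mathcal V).
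\end{equation}
If $u,w$ are waves and $u$ vanishes near $x=\epsilon_1$, integration by parts gives
\begin{equation}\label{green}
\int\bigl(\langle P_Lu,w\rangle-\langle u,P_{L^*}w\rangle\bigr)\,dr=2i\lambda\bigl(\langle u^-,w^-\rangle-\langle u^+,w^+\rangle\bigr),
\end{equation}
with inner products in $L^2(N)$. The same identity holds for $\Delta_p-\lambda^2$ and waves on $M$.

\subsection{A wave equation on the cross-section}

Let $\cG^s$ be the Hamiltonian flow of $|\xi|$. Given $z=(y,\xi)\in T^*N\setminus0$, let $\gamma$ be the geodesic with initial velocity $v=\xi/|\xi|$, and let $\tau_s$ be Levi-Civita transport from $\gamma(0)$ to $\gamma(s)$. The principal symbols of $\Pi_\cl$ and $\Pi_\cc$ at $z$ are $\pi_\cl=v\wedge\iota_v$ and $\pi_\cc=\Id-\pi_\cl$.

Let $A=(1+\Delta_N)^{1/2}$ on $\Lambda^p$, and let $U(s)=e^{-isA}$. For $m\in\mathbb Z$ we denote by $\cF^m$ the space of families
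\[
F(s)=B(s)U(s),\qquad -\tfrac\pi2\leq s\leq\tfrac{3\pi}2,
\]
where $B(s)\in\Psi^m(N;\Lambda^p,\mathcal V)$ is a smooth family of classical pseudodifferential operators. If $b$ is the principal symbol of $B$, we set
\[
\sigma_m(F)(s,z)=b(s,\cG^sz)\,\tau_s:\Lambda^p_{\gamma(0)}\to\mathcal V_{\gamma(s)} .
\]
This symbol vanishes exactly when $F\in\cF^{m-1}$. We write $\equiv$ for equality modulo $\cF^{-\infty}$, or modulo smoothing operators when $s$ is fixed.

Since $U(\pi)$ is an invertible elliptic Fourier integral operator,
\[
I^m=\Psi^m(N;\Lambda^p)\,U(\pi)
\]
is the space of classical Fourier integral operators of order $m$ associated with the graph of $\cG^\pi$. We define $\sigma_m$ on $I^m$ by the formula above with $s=\pi$. It is the principal symbol with the scalar half-wave symbol factored out, as in \cite[Corollary~3.4]{CW}.

We have $\partial_sF=(\partial_sB-iBA)U$, so $\partial_s:\cF^m\to\cF^{m+1}$ multiplies symbols by $-i|\xi|$. By iteration and asymptotic summation it is bijective modulo $\cF^{-\infty}$. We can therefore define, modulo $\cF^{-\infty}$,
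\begin{equation}\label{X}
X=-i\lambda\sin s\;\partial_s^{-1}:\cF^m\to\cF^{m-1},\qquad \sigma_{m-1}(XF)=\frac{\lambda\sin s}{|\xi|}\,\sigma_m(F).
\end{equation}
If $W(x)\sim\sum x^jW_j$ is a smooth family of differential operators of fixed order on $N$, we let $W(X)F$ be the asymptotic sum of the $W_jX^jF$. For admissible $L$ we put
\[
\Box_L=\partial_s^2+L(X),\qquad \theta(s)=\frac\lambda2\int_0^sh_1(\dot\gamma(s_1),\dot\gamma(s_1))\sin s_1\,ds_1 .
\]

\begin{prop}\label{cauchy}
Let $L$ be admissible, and let $\nabla_s$ be its covariant derivative along $\gamma$. Then $\Box_L$ maps $\cF^m$ to $\cF^{m+1}$, and
\begin{equation}\label{transport}
\sigma_{m+1}(\Box_LF)=-2i|\xi|\,(\nabla_s-i\dot\theta)\,\sigma_m(F).
\end{equation}
Given $Q\in\cF^{m+1}$ and $B_0\in\Psi^m$, there is $F\in\cF^m$ with $\Box_LF\equiv Q$ and $F(0)=B_0$. Modulo $\cF^{-\infty}$ it is the only solution in $\bigcup_l\cF^l$.
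\end{prop}

\begin{proof}
Write $L(x)\sim\sum x^jL_j$. Then
\[
(\partial_s^2+L_0)F=\bigl(\partial_s^2B-2i(\partial_sB)A+L_0B-BA^2\bigr)U .
\]
Choose normal coordinates at a point $y$, and frames of $\Lambda^p$ and $\mathcal V$ whose connection forms vanish at $y$. At $y$, the first order parts of the symbols of $L_0$ and $A^2$ vanish, and so does $\partial_y|\xi|^2$. By the composition formula, $L_0B-BA^2\in\Psi^{m+1}$ has symbol $-2i\xi\cdot\partial_yb$ there. This is $-2i|\xi|$ times the covariant derivative of $b$ along the flow. Hence $(\partial_s^2+L_0)F\in\cF^{m+1}$ has symbol $-2i|\xi|\nabla_s\sigma_m(F)$.

The second order symbol of $L_1$ is $-h_1(\xi,\xi)$. By \eqref{X}, the symbol of $L_1XF\in\cF^{m+1}$ is therefore $-2|\xi|\dot\theta\,\sigma_m(F)$. The terms $L_jX^jF$ with $j\geq2$ lie in $\cF^m$. This proves \eqref{transport}.

The right side of \eqref{transport} is a linear ordinary differential operator in $s$. Solving it with the given right side and initial value, we satisfy both conditions on $F$ up to errors of one order lower. We iterate, sum asymptotically, and correct $F(0)$ by a smoothing operator. If $F\in\cF^l$ solves the problem with zero data, then $\sigma_l(F)=0$ by \eqref{transport}, and by induction $F\equiv0$.
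\end{proof}

\begin{defi}\label{defF}
We denote by $F_h\in\cF^0$ the solution of $\Box_{L_h}F_h\equiv0$ with $F_h(0)f=(f,0)$.
\end{defi}

\begin{lem}\label{Fh}
The symbol of $F_h$ is
\begin{equation}\label{symbF}
\sigma_0(F_h)f=e^{i\theta(s)}\tau_s\bigl(\pi_\cc f+\cos s\;\pi_\cl f,\ \sin s\;\iota_vf\bigr).
\end{equation}
For the constant family $h(x)=h_0$ we have $-iF_{h_0}(\pi)\equiv(\cS_0,0)$.
\end{lem}

\begin{proof}
In a Levi-Civita parallel frame along $\gamma$, the equation $\nabla_s(f_1,f_2)=0$ reads $\dot f_1=-v\wedge f_2$, $\dot f_2=\iota_vf_1$, by \eqref{L0}. Thus \eqref{symbF} follows from \eqref{transport}.

For the second statement we separate variables as in \cite{Ch,CW}. Let $\Delta_Nf=\omega f$. If $f$ is a co-closed $p$-form, then $(f,0)$ is an eigensection of $L_0$ with eigenvalue $\omega+(c-1)^2$. If $f$ is a closed $(p-1)$-form, then $(0,f)$ has eigenvalue $\omega+(c+1)^2$. If $f$ is an exact $p$-form, then $L_0$ acts on the span of $(f,0)$ and $(0,\omega^{-1/2}\delta_Nf)$ by
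\[
\begin{pmatrix}\omega+(c-1)^2&-2\sqrt\omega\\-2\sqrt\omega&\omega+(c+1)^2\end{pmatrix},
\]
whose eigenvalues are $(\ell\pm1)^2$ with $\ell=\sqrt{c^2+\omega}$. When $\ell\geq1$ we get $e^{-i\pi\sqrt{L_0}}=-e^{-i\pi\ell}$ on this span. Hence $L_0\geq0$, and the family $F(s)f=e^{-is\sqrt{L_0}}(f,0)$ satisfies $-iF(\pi)=(\cS_0,0)$ except on finitely many eigenforms. Egorov's theorem \cite{Ta}, applied to the operator $\sqrt{L_0}\oplus A$ with scalar principal symbol, shows that $F\in\cF^0$. Since $(\partial_s^2+L_0)F=0$, Proposition~\ref{cauchy} gives $F\equiv F_{h_0}$.
\end{proof}

\subsection{Generalized eigenforms}

Fix $\chi\in C_c^\infty((-\frac\pi2,\frac{3\pi}2))$ equal to $1$ on $[-\frac\pi4,\frac{5\pi}4]$. For $F\in\cF^m$ define
\[
\cT F(r)=e^{-i\pi/4}\Bigl(\frac{\lambda r}{2\pi}\Bigr)^{1/2}\int e^{-i\lambda r\cos s}\chi(s)F(s)\,ds .
\]
Our errors will lie in the space $\cN$ of families $e^{-i\lambda r}Y_-(x)+e^{i\lambda r}Y_+(x)$, where $Y_\pm$ have kernels smooth on $[0,\epsilon_1)\times N\times N$. Thus $x^\infty\cN$ consists of the smooth kernels which decrease rapidly in $r$ with all their derivatives.

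\begin{lem}\label{somm}
Let $F\in\cF^m$, let $L$ be admissible, and let $W(x)$ be a smooth family of differential operators on $N$.
\begin{enumerate}
\item[(a)] For smooth $f$, $(\cT F)f$ is a wave with incoming coefficient $F(0)f$ and outgoing coefficient $-iF(\pi)f$. If $F\equiv0$, then $\cT F\in\cN$.
\item[(b)] The kernel of $\cT F$ is smooth on $Z\times N$, and $\|\cT F(r)\|_{H^{l+m}\to H^l}\leq C_l\,r^{1/2}$ for all $l\in\R$.
\item[(c)] $W(x)\cT F-\cT W(X)F\in\cN$ and $P_L\cT F-x^2\cT\Box_LF\in x^2\cN$.
\item[(d)] If $\Box_LF\equiv0$, then $P_L(\cT F+Y)\in x^\infty\cN$ for some $Y\in x\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the stationary phase expansion at the two critical points $s=0$ and $s=\pi$. The bound in (b) holds because $F(s):H^{l+m}\to H^l$ is uniformly bounded.

Let $f$ be a normalized eigenform with $Af=\nu f$, and let $\chi_1$ be $\chi$ or one of its derivatives. Consider
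\begin{equation}\label{osc}
\int e^{-i\lambda r\cos s}\chi_1(s)F(s)f\,ds=\int e^{-i(\lambda r\cos s+\nu s)}\chi_1(s)B(s)f\,ds .
\end{equation}
Every $s$-derivative of $B(s)f$ is $O(\nu^{m+l})$ in $H^l$. The derivative of the phase is $\nu-\lambda r\sin s$, and its higher derivatives are $O(r)$. For bounded $r$, integration by parts shows that \eqref{osc} and its $r$-derivatives are $O(\nu^{-\infty})$ in every $H^l$. With Weyl's law this proves (b). If $\chi_1$ is a derivative of $\chi$, then $\sin s\leq-\frac12$ on its support, so $\nu-\lambda r\sin s\geq\nu+\lambda r/2$. The same argument then gives $O((\nu+r)^{-\infty})$. Hence terms containing a derivative of $\chi$ belong to $x^\infty\cN$.

The function $\Phi=r^{1/2}e^{-i\lambda r\cos s}$ satisfies
\[
x\,\partial_s\Phi=i\lambda\sin s\;\Phi,\qquad \bigl(-\partial_r^2-\tfrac14x^2-\lambda^2\bigr)\Phi=x^2\partial_s^2\Phi .
\]
Integrating by parts in $s$ we obtain, modulo $x^\infty\cN$,
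\begin{equation}\label{ibp}
x\,\cT\partial_sF=\cT(-i\lambda\sin s\;F),\qquad P_L\cT F=x^2\bigl(\cT\partial_s^2F+L(x)\cT F\bigr).
\end{equation}
The first identity and (a) give $x^j\cT F-\cT X^jF\in\cN$ for all $j$. Now write $W(x)=\sum_{j<J}x^jW_j+x^JW_{(J)}(x)$. Modulo $\cN$, the family $Y=W(x)\cT F-\cT W(X)F$ equals
\[
W_{(J)}(x)\,\cT X^JF-\cT\Bigl(W(X)F-\sum_{j<J}W_jX^jF\Bigr).
\]
The orders of the two families to which $\cT$ is applied tend to $-\infty$ as $J\to\infty$. For large $J$ they therefore have any prescribed number of $s$-derivatives as bounded operators between any prescribed Sobolev spaces. By stationary phase, for every $l$ the family $Y$ has an expansion in the functions $e^{\pm i\lambda r}x^j$ whose remainder, together with its first $l$ derivatives in $r$, is $O(x^l)$ as an operator $H^{-l}\to H^l$. The coefficients of such an expansion are unique, so they are smoothing, and Borel's lemma gives $Y\in\cN$. This is the first statement of (c). The second follows from it and \eqref{ibp}.

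In (d) we have $P_L\cT F\in x^2\cN$ by (a) and (c). We remove the Taylor series of this error term by term, using \eqref{recursion} with $j\geq1$, and apply Borel's lemma.
\end{proof}

\begin{prop}\label{poisson}
For $f\in C^\infty(N;\Lambda^p)$ there is a unique wave $E_\lambda f$ on $M$ with $(\Delta_p-\lambda^2)E_\lambda f=0$ and incoming coefficient $(f,0)$. It is co-closed, and its outgoing coefficient has the form $(\cS_M(\lambda)f,0)$. The operator $\cS_M(\lambda)$ so defined is an isometry of $L^2$, and
\begin{equation}\label{SF}
E_\lambda|_Z-\cT F_h\in\cN,\qquad (\cS_M(\lambda),0)\equiv-iF_h(\pi).
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is Proposition~\ref{outgoing}(a) in the Appendix. Let $\zeta(x)$ equal $1$ near $0$ and vanish near $\epsilon_1$, and take $Y$ from Lemma~\ref{somm}(d). By parts (b) and (d) of that lemma, the operator $V=(\Delta_p-\lambda^2)\zeta(\cT F_h+Y)$ has a smooth, rapidly decreasing kernel on $M\times N$. With the outgoing resolvent $R_\lambda$ of Proposition~\ref{outgoing}(b), put
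\[
E_\lambda=\zeta(\cT F_h+Y)-R_\lambda V .
\]
By the continuity of $R_\lambda$, the kernel of $e^{-i\lambda r}R_\lambda V$ is smooth on $[0,\epsilon_1)\times N\times N$. Hence $E_\lambda|_Z-\cT F_h\in\cN$. By Lemma~\ref{somm}(a), $u=E_\lambda f$ has incoming coefficient $(f,0)$, and its outgoing coefficient is $-iF_h(\pi)f$ up to a smoothing operator.

By \eqref{ddelta}, $\delta u$ is a wave with coefficients $(\mp i\lambda u_2^\pm,0)$. It solves the Helmholtz equation in degree $p-1$ and $u_2^-=0$. So $\delta u=0$ by uniqueness, and then $u_2^+=0$. The isometry property is \eqref{green}.
\end{proof}

\subsection{Coupling of the closed and co-closed channels}

Let $1\leq p\leq n-2$. The normal component of $E_\lambda f$ satisfies an equation of its own, whose source involves only $\partial_x\kappa_p$.

\begin{lem}\label{debye}
Let $u=E_\lambda f$ and $\psi=r\kappa tu_2$. Then $\psi$ is a wave with values in $\Lambda^{p-1}$, and
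\[
\psi^-=-(i\lambda)^{-1}\delta_Nf,\qquad \psi^+=(i\lambda)^{-1}\delta_N\cS_M(\lambda)f,\qquad P_{L^\sharp}\psi=x^2W(x)u,
\]
where $L^\sharp(x)=\kappa\Delta_{h(x)}\kappa^{-1}+c^2$ and $W(x)u=\delta_N(\partial_x\kappa_p)tu_1$. The family $L^\sharp$ and its adjoint are admissible, with the Levi-Civita connection.
\end{lem}

\begin{proof}
Write $u=\alpha+dr\wedge\beta$ and $\mu=r^{2a}\kappa$. The squared $L^2$ norm of such a form is $\int(\langle\mu\alpha,\alpha\rangle+\langle\mu\beta,\beta\rangle)\,dr$, so
\[
d(\alpha,\beta)=(d_N\alpha,\ \alpha'-d_N\beta),\qquad \mu\,\delta(\alpha,\beta)=(\delta_N\mu\alpha-(\mu\beta)',\ -\delta_N\mu\beta).
\]
Put $\eta=\mu\beta$. The equation $\delta u=0$ and the normal component of $\delta du=\lambda^2u$ read
\[
\eta'=\delta_N\mu\alpha,\qquad \delta_N\eta=0,\qquad \delta_N\mu\alpha'=\delta_N\mu\,d_N\beta-\lambda^2\eta .
\]
Let $a_p=c-\frac12$ be the value of $a$ on $\Lambda^p$. The codifferential of $h(x)$ is $\kappa^{-1}\delta_N\kappa$ and $\delta_N\eta=0$, so $\delta_N\mu\,d_N\beta=x^2\kappa\Delta_{h(x)}\kappa^{-1}\eta$. Also $\delta_N\mu'\alpha=2a_px\eta'-x^2r^{a_p}W(x)u$. Differentiating the first equation therefore gives
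\[
-\eta''+2a_px\eta'+x^2\kappa\Delta_{h(x)}\kappa^{-1}\eta-\lambda^2\eta=x^2r^{a_p}W(x)u .
\]
Since $\eta=r^{a_p}\psi$ and $a_p(a_p+1)=c^2-\frac14$, this is the stated equation. As $u_2^\pm=0$, the section $\psi$ is a wave. Its coefficients are read off from $\psi'+a_px\psi=\delta_N\kappa tu_1$. Admissibility follows from $L^\sharp(0)=\Delta_N+c^2$.
\end{proof}

\begin{prop}\label{coupling}
Suppose that $\kappa_p(x)=\Id+x^kK+O(x^{k+1})$ with $k\geq1$, and put
\begin{equation}\label{M}
\cM=\frac k2\Bigl(\frac\lambda{|\xi|}\Bigr)^k\int_0^\pi\tau_s^{-1}K(\gamma(s))\,\tau_s\,\sin^{k-1}s\,ds .
\end{equation}
Then $\Pi_\cl\cS_M(\lambda)\Pi_\cc\in I^{-k}$, and its symbol is $ie^{i\theta(\pi)}\tau_\pi\,\pi_\cl\cM\pi_\cc$.
\end{prop}

\begin{proof}
We have $W(x)u=kx^{k-1}\delta_NKu_1+O(x^k)$, the symbol of $\delta_N$ is $-i\iota_\xi$, and $\Pi_\cc$ commutes with $U(s)$. By \eqref{X} and \eqref{symbF}, $W(X)F_h\Pi_\cc$ lies in $\cF^{2-k}$ and has symbol
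\[
-ik|\xi|\Bigl(\frac{\lambda\sin s}{|\xi|}\Bigr)^{k-1}e^{i\theta(s)}\,\iota_{\dot\gamma}K\tau_s\pi_\cc .
\]
Let $G\in\cF^{1-k}$ solve $\Box_{L^\sharp}G\equiv W(X)F_h\Pi_\cc$ with $G(0)=0$. Integrating \eqref{transport}, we get
\begin{equation}\label{symbG}
\sigma_{1-k}(G)(\pi)=\lambda^{-1}|\xi|\,e^{i\theta(\pi)}\tau_\pi\,\iota_v\cM\pi_\cc .
\end{equation}

We claim that $T=(i\lambda)^{-1}\delta_N\cS_M(\lambda)\Pi_\cc+iG(\pi)$ is smoothing. Let $f$ be smooth, let $\psi$ be associated with $u=E_\lambda\Pi_\cc f$ as in Lemma~\ref{debye}, and put $\psi_1=\zeta(\psi-\cT Gf)$. This is a wave with $\psi_1^-=0$ and $\psi_1^+=Tf$. By \eqref{SF} and Lemma~\ref{somm}(b),(c),
\[
P_{L^\sharp}\psi_1=x^2Y_1f\quad\text{with }Y_1\in\cN,\qquad \|\psi_1(r)\|_{H^{-l}}\leq C_l\,r^{3/2}\|f\|_{H^{-l}} .
\]
Next apply Proposition~\ref{cauchy} in degree $p-1$ to the adjoint of $L^\sharp$. Let $F^\sharp\in\cF^0$ be the solution of the homogeneous equation with $F^\sharp(0)=\Id$, and let $Y$ be its correction from Lemma~\ref{somm}(d). For smooth $\varphi$, the wave $w=(\cT F^\sharp+Y)\varphi$ satisfies
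\[
P_{L^{\sharp*}}w=Y_2\varphi\quad\text{with }Y_2\in x^\infty\cN,\qquad \|w(r)\|_{H^{-l}}\leq C_l\,r^{1/2}\|\varphi\|_{H^{-l}}
\]
on the support of $\zeta$. Since $x^2r^{1/2}$ is integrable in $r$ at infinity, \eqref{green} gives
\[
|\langle Tf,F^\sharp(\pi)\varphi\rangle|\leq C_l\|f\|_{H^{-l}}\|\varphi\|_{H^{-l}}\qquad\text{for all }l .
\]
Thus $F^\sharp(\pi)^*T$ is smoothing. By \eqref{transport}, $F^\sharp(\pi)$ is elliptic, and the claim follows.

We have shown that $\delta_N\cS_M(\lambda)\Pi_\cc\equiv\lambda G(\pi)$. Now $\Pi_\cl=d_N\Delta_N^{-1}\delta_N$, where $\Delta_N^{-1}$ is taken to vanish on harmonic forms, and $d_N\Delta_N^{-1}\in\Psi^{-1}$ has symbol $i|\xi|^{-1}v\wedge$. The proposition follows from \eqref{symbG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from \eqref{SF} and from \eqref{symbF} at $s=\pi$.

For (ii), Lemma~\ref{normal} shows that $L_h-L_{\tilde h}=O(x^k)$, and the coefficient of $x^k$ has second order symbol $-q(\xi,\xi)$. Hence
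\[
\Box_{L_{\tilde h}}(F_h-F_{\tilde h})\equiv-(L_h-L_{\tilde h})(X)F_h\in\cF^{2-k},
\]
with symbol $\lambda^k|\xi|^{2-k}q(\dot\gamma,\dot\gamma)\sin^ks\;\sigma_0(F_h)$. Since $F_h(0)=F_{\tilde h}(0)$, Proposition~\ref{cauchy} gives $F_h-F_{\tilde h}\in\cF^{1-k}$. As $k\geq2$, the two families have the same transport operator, which annihilates $\sigma_0(F_h)$. Integrating \eqref{transport} we find
\[
\sigma_{1-k}(F_h-F_{\tilde h})(\pi)=\tfrac i2\lambda^k|\xi|^{1-k}(\cI_kq)\,\sigma_0(F_h)(\pi).
\]
Now (ii) follows from \eqref{SF}, and its last sentence from Lemma~\ref{Fh}.

One of the two blocks in (iii) is given by Proposition~\ref{coupling}. For the other, write $\cS_M(\lambda)=BU(\pi)$ and $B_{jl}=\Pi_jB\Pi_l$, where $\Pi_1=\Pi_\cc$ and $\Pi_2=\Pi_\cl$. From $B^*B=\Id$ we get
\[
(B_{11}^*+\Pi_2)B_{12}=-B_{21}^*B_{22}\in\Psi^{-k}.
\]
By (i) the first factor is elliptic, so $B_{12}\in\Psi^{-k}$. Evaluate the symbols at $\cG^\pi z$ and conjugate them by $\tau_\pi$. With $\theta=\theta(\pi)$, those of $B_{11}$, $B_{22}$ and $B_{21}$ become $-ie^{i\theta}\pi_\cc$, $ie^{i\theta}\pi_\cl$ and $ie^{i\theta}\pi_\cl\cM\pi_\cc$. Since $\cM^*=\cM$, that of $B_{12}$ becomes $ie^{i\theta}\pi_\cc\cM\pi_\cl$.
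\end{proof}

\section{Results}

\subsection{Statement of the main theorem}

Recall that $\cS_M(\lambda)$ is the operator of Proposition~\ref{poisson}, and that $I^m$ is the space of classical Fourier integral operators of order $m$ on $\Lambda^p$ associated with the graph of $\cG^\pi$. The off-diagonal part of the scattering matrix is
\[
\cS_M^{\mathrm{off}}(\lambda)=\Pi_\cl\cS_M(\lambda)\Pi_\cc+\Pi_\cc\cS_M(\lambda)\Pi_\cl .
\]
We denote by $\widetilde M$ a second manifold as in \eqref{metric}, with the same cross-section $(N,h_0)$ and with the family $\tilde h(x)$. Its interior need not be related to that of $M$.

\begin{theo}\label{main}
Let $(M,g)$ satisfy \eqref{metric}, let $0\leq p\leq n-1$, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] Modulo smoothing operators, $\cS_M(\lambda)$ is the first component of $-iF_h(\pi)$, where $F_h$ solves the wave equation of Definition~\ref{defF}. In particular $\cS_M(\lambda)\in I^0$, and
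\[
\sigma_0(\cS_M(\lambda))=e^{\frac{i\lambda}2\cI_1h_1}\,\tau_\pi(-i\pi_\cc+i\pi_\cl).
\]
\item[(ii)] If $h(x)-\tilde h(x)=x^kq+O(x^{k+1})$ with $k\geq2$, then $\cS_M(\lambda)-\cS_{\widetilde M}(\lambda)\in I^{1-k}$, and
\[
\sigma_{1-k}\bigl(\cS_M(\lambda)-\cS_{\widetilde M}(\lambda)\bigr)=\tfrac i2\lambda^k|\xi|^{1-k}(\cI_kq)\,\sigma_0(\cS_M(\lambda)).
\]
When $\tilde h(x)=h_0$, the operator $\cS_{\widetilde M}(\lambda)$ may be replaced by $\cS_0$.
\item[(iii)] Let $1\leq p\leq n-2$, and suppose that $\kappa_p(x)=\Id+x^kK+O(x^{k+1})$, which always holds with $k=1$. Then $\cS^{\mathrm{off}}_M(\lambda)\in I^{-k}$, and with $\cM$ as in \eqref{M},
\[
\sigma_{-k}\bigl(\cS_M^{\mathrm{off}}(\lambda)\bigr)=ie^{\frac{i\lambda}2\cI_1h_1}\,\tau_\pi\bigl(\pi_\cl\cM\pi_\cc+\pi_\cc\cM\pi_\cl\bigr).
\]
\end{enumerate}
\end{theo}

The theorem also describes the scattering of normal data. Indeed, if $f$ has degree $p-1$, then by \eqref{ddelta} the form $dE_\lambda f$ has incoming coefficient $(0,-i\lambda f)$ and outgoing coefficient $(0,i\lambda\cS_M(\lambda)f)$.

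\begin{cor}[Sharp orders]\label{sharp}
Suppose that $h(x)=h_0+x^kq+O(x^{k+1})$ with $k\geq1$, and let $l\in\R$.
\begin{enumerate}
\item[(a)] The operator $\cS_M(\lambda)-\cS_0$ belongs to $I^{1-k}$ and is bounded from $H^l$ to $H^{l+k-1}$. If $q=\varepsilon h_0$ with $0<\varepsilon\lambda<2\pi$, it does not map $H^l$ into any smaller Sobolev space.
\item[(b)] For $1\leq p\leq n-2$, the operator $\cS_M^{\mathrm{off}}(\lambda)$ is bounded from $H^l$ to $H^{l+k}$. It maps $H^l$ into a smaller Sobolev space if and only if
\begin{equation}\label{mixed}
\int_0^\pi q(\dot\gamma,w)\sin^{k-1}s\,ds=0
\end{equation}
for every unit speed geodesic $\gamma$ and every parallel field $w$ normal to it.
\end{enumerate}
\end{cor}

\begin{proof}
The operator $U(\pi)$ is an isomorphism of each Sobolev space. So an element of $I^m$ maps $H^l$ to $H^{l-m}$, and it maps $H^l$ into a smaller Sobolev space exactly when its symbol vanishes. For $k\geq2$, (a) follows from (ii), because $\cI_kh_0>0$. For $k=1$ it follows from (i), the symbol in the example being $(e^{i\varepsilon\lambda}-1)\sigma_0(\cS_0)$.

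In (b) we have $K=\frac12\operatorname{tr}q-\sum q_{ij}\,e_i\wedge\iota_{e_j}$, so that $\iota_vK\pi_\cc=-\iota_{qv}\pi_\cc$. Hence $\pi_\cl\cM\pi_\cc$ is a nonzero multiple of $v\wedge\iota_V\pi_\cc$, where $V=\int_0^\pi\tau_s^{-1}(q\dot\gamma)\sin^{k-1}s\,ds$. For $1\leq p\leq n-2$ this vanishes exactly when $V$ is a multiple of $v$, which is \eqref{mixed}.
\end{proof}

Condition \eqref{mixed} fails, for example, on a flat torus when $q$ is constant and not a multiple of $h_0$. Taking $k=n_0$ and $l=1-n_0$ in (a) gives the endpoint of the estimate in \cite[Theorem~3.3]{CW}, and letting $k\to\infty$ recovers the smoothing remainder in that theorem.

\subsection{Scattering matrix and the asymptotics of the metric}

Let $H$ be the generator of the geodesic flow on $S^*N$.

\begin{defi}
The cross-section $(N,h_0)$ is \emph{non-resonant} if the equation $Hu=iju$ has no nonzero solution $u\in C^\infty(S^*N)$ for any $j\in\mathbb Z\setminus\{0\}$.
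\end{defi}

By Lemma~\ref{nonres}, metrics without conjugate points are non-resonant, and so are all but countably many constant multiples of any metric.

There is one ambiguity in the inverse problem. Using $r-r_0$ as the radial variable, with $r_0$ constant, preserves the form \eqref{metric}. It replaces $h_1$ by $h_1+2r_0h_0$ and $\cS_M(\lambda)$ by $e^{2i\lambda r_0}\cS_M(\lambda)$. Translations by multiples of $\pi/\lambda$ therefore cannot be detected.

\begin{theo}[Recovery of the Taylor series]\label{inverse}
Let $N$ be connected, and suppose that $\cS_M(\lambda)-\cS_{\widetilde M}(\lambda)$ is smoothing for one $\lambda>0$ and one $0\leq p\leq n-1$. If $(N,h_0)$ is non-resonant, then $h-\tilde h=O(x^\infty)$ after the radial variable of $\widetilde M$ is translated by an integer multiple of $\pi/\lambda$. If $(N,h_0)$ is the unit sphere and $h_1=\tilde h_1$, then $h-\tilde h=O(x^\infty)$.
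\end{theo}

\begin{proof}
Suppose first that $N$ is non-resonant. Since $S^*N$ is connected, Theorem~\ref{main}(i) gives $\frac\lambda2\cI_1(h_1-\tilde h_1)=2\pi j$ for a fixed integer $j$. As $\cI_1h_0=2$, Lemma~\ref{inject}(a) shows that $h_1-\tilde h_1=(2\pi j/\lambda)h_0$. After a translation with $r_0=\pi j/\lambda$ we have $h_1=\tilde h_1$.

In either case, suppose now that $h-\tilde h=x^kq+O(x^{k+1})$ with $k\geq2$. The symbol of $\cS_M(\lambda)$ is invertible, so $\cI_kq=0$ by Theorem~\ref{main}(ii). Then $q=0$ by Lemma~\ref{inject}, and we conclude by induction on $k$.
\end{proof}

In particular, for connected non-resonant cross-sections the infinite-order hypothesis of \cite{CW} is necessary, up to translation, for $\cS_M(\lambda)-\cS_0$ to be smoothing.

When $n=3$ and $p=1$, the two channels are the transverse electric and transverse magnetic polarizations of the Maxwell field.

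\begin{theo}[Decoupling of polarizations]\label{maxwell}
Let $n=3$ and $p=1$. If $h(x)=\rho\,h_0+O(x^\infty)$ for a smooth function $\rho(x,y)$, then $\cS_M^{\mathrm{off}}(\lambda)$ is smoothing for every $\lambda>0$. Conversely, suppose that $\cS_M^{\mathrm{off}}(\lambda)$ is smoothing for one $\lambda>0$. Assume that $(N,h_0)$ is non-resonant, or that it is the unit sphere and $h_1$ is a pointwise multiple of $h_0$. Then $h(x)$ has this form.
\end{theo}

\begin{proof}
Regard $h=h(x)$ as an endomorphism by means of $h_0$. On a surface, $\kappa_1=(\det h)^{1/2}h^{-1}$. So $h$ has the stated form if and only if $\kappa_1=\Id+O(x^\infty)$. The first assertion follows by applying Theorem~\ref{main}(iii) for every $k$.

For the converse, suppose that $\kappa_1=\Id+x^kK+O(x^{k+1})$ with $K\neq0$. In the case of the sphere we have $k\geq2$. Since $\det\kappa_1=1$, the symmetric tensor $K$ is trace-free. By Theorem~\ref{main}(iii), \eqref{mixed} holds with $K$ in place of $q$. This identity lifts to the orientation cover of $N$. Non-resonance lifts as well, because an eigenfunction on the cover has a nonzero even or odd part, whose square descends.

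We may therefore use the rotation $v\mapsto v^\perp$ by a right angle. The formula $q(v,v)=\langle Kv,v^\perp\rangle$ defines a nonzero trace-free tensor with $\cI_{k-1}q=0$. This contradicts Lemma~\ref{inject}.
\end{proof}

\begin{rem}
On the sphere the conditions on $h_1$ cannot be omitted. For an odd function $\varphi\in C^\infty(\mathbb S^{n-1})$, the map $(r,y)\mapsto(r+\varphi(y))y+\nabla\varphi(y)$ puts the Euclidean metric in the form \eqref{metric} with $h_1=2(\nabla^2\varphi+\varphi h_0)$. It replaces the Euclidean scattering matrix $\cS$ by $e^{i\lambda\varphi}\cS e^{i\lambda\varphi}$. This equals $\cS$, since $\cS$ is a multiple of the antipodal pull-back.
\end{rem}

\section{Discussion}

The Fourier integral description of the $p$-form scattering matrix holds for the whole class of metrics in the scalar theorem of \cite{MZ}. The splitting into two channels survives at the level of principal symbols, and Theorem~\ref{main}(iii) measures its failure at lower order. Our construction uses the Taylor expansion of $h$, so it does not cover the metrics of symbol type allowed for functions in \cite{IN}. The energy is fixed throughout. We also leave open the inverse problem for general resonant cross-sections.

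\section{Appendix}

\subsection{Outgoing solutions}

Let $\mathcal A_+$ be the Fr\'echet space of smooth $p$-forms on $M$ which on $Z$ equal $e^{i\lambda r}u_+(x)$, with $u_+$ smooth up to $x=0$. Let $\dot C^\infty$ be the space of smooth $p$-forms which decrease rapidly with all derivatives.

\begin{prop}\label{outgoing}
\textup{(a)} A wave $u$ on $M$ with $(\Delta_p-\lambda^2)u=0$ and $u^-=0$ vanishes.

\textup{(b)} There is a continuous map $R_\lambda:\dot C^\infty\to\mathcal A_+$ with $(\Delta_p-\lambda^2)R_\lambda=\Id$.
\end{prop}

\begin{proof}
For (a), \eqref{green} gives $u^+=0$, and then $u\in\dot C^\infty$ by \eqref{recursion}. We finish with Kato's argument \cite{Ka}. Put $\varrho=r+b$ and $Q=\varrho^2x^2(L_h-\frac14)$. Then
\[
Q'=-x^2(1+bx)\bigl(2b(L_h-\tfrac14)+(1+bx)\partial_xL_h\bigr).
\]
Fix $b$ so large that the last factor has positive principal symbol for small $x$. By G\aa rding's inequality there is $r_1$ such that $Q'\leq Cx^2\leq2\lambda^2\varrho$ for $r\geq r_1$. For $j\geq0$, the section $w=\varrho^ju$ solves $\varrho^2w''-2j\varrho w'+(j(j+1)+\lambda^2\varrho^2-Q)w=0$. Therefore
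\[
e_j=\varrho^2\|w'\|^2+\langle(j(j+1)+\lambda^2\varrho^2-Q)w,w\rangle
\]
satisfies $e_j'=(4j+2)\varrho\|w'\|^2+\langle(2\lambda^2\varrho-Q')w,w\rangle\geq0$ for $r\geq r_1$. Since $e_j\to0$ at infinity, $e_j\leq0$ there. For fixed $r$ we have $\varrho^{-2j}e_j=2j^2\|u(r)\|^2+O(j)$, so $u(r)=0$ for $r\geq r_1$. Unique continuation gives $u=0$.

The existence of a solution in $\mathcal A_+$ for each right side in $\dot C^\infty$ is Melrose's limiting absorption principle together with his expansion of outgoing solutions \cite[Propositions~12 and~14]{Me}. For the case of forms see also \cite[Proposition~2.9 and Theorem~2.11]{CW}. The solution is unique by (a), and continuity follows from the closed graph theorem.
\end{proof}

\subsection{Weighted ray transforms}

The recursion in the next proof is taken from \cite[Lemma~3.2]{JSB2}. Injectivity on the sphere is also proved in \cite{JSB2}. We give a short argument that includes the trace-free case, restricting to planes which avoid the origin as is done for potentials in \cite{WY}.

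\begin{lem}\label{inject}
Let $q$ be a smooth symmetric $2$-tensor with $\cI_kq=0$. Then $q=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $(N,h_0)$ is non-resonant and $k\geq0$;
\item[(b)] $N$ is the unit sphere, and either $k\geq2$, or $k=1$, $n=3$ and $q$ is trace-free.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Regard $q$ and $\cI_jq$ as functions on $S^*N$. Integration by parts gives
\[
H\cI_0q=q\circ\cG^\pi-q,\qquad (H^2+1)\cI_1q=q\circ\cG^\pi+q,
\]
and $(H^2+j^2)\cI_jq=j(j-1)\cI_{j-2}q$ for $j\geq2$. Hence $q\circ\cG^{2\pi}=q$. The Fourier coefficients $q_j=\int_0^{2\pi}e^{-ijs}\,q\circ\cG^s\,ds$ are then smooth solutions of $Hq_j=ijq_j$, so they vanish for $j\neq0$. Thus $q$ is invariant under the flow, and $\cI_kq$ is a positive multiple of $q$.

(b) The tensor $f=r^{2-k}q$ on $\R^n\setminus0$ has Cartesian components homogeneous of degree $-k$. A line at distance $b>0$ from the origin projects to a half great circle $\gamma$, with $r=b/\sin s$. The integral of $f(e_1,e_1)$ over this line, where $e_1$ is its direction, equals $b^{1-k}\cI_kq(\gamma)=0$.

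Consider the metrics $g_\varepsilon=dr^2+r^2h_0+\varepsilon f$ and an affine plane avoiding the origin. For any orthonormal basis $e_1,e_2$ of its directions, the derivative of the sectional curvature at $\varepsilon=0$ is
\[
-\tfrac12\bigl(\partial_2^2f_{11}-2\partial_1\partial_2f_{12}+\partial_1^2f_{22}\bigr).
\]
This function is $O(r^{-3})$, hence integrable on the plane. Its integral over any line in the plane vanishes, as one sees by taking $e_1$ along the line. By injectivity of the Radon transform on $L^1$ it is zero. By continuity the same holds for planes through the origin, so the curvature tensor of $g_\varepsilon$ is $O(\varepsilon^2)$.

The shape operator of the level sets of $r$ is $\Sigma=r^{-1}\Id-\frac k2\varepsilon r^{-k-1}q+O(\varepsilon^2)$. The Riccati equation $\Sigma'+\Sigma^2=O(\varepsilon^2)$ gives $k(k-1)q=0$, which settles $k\geq2$. The Codazzi equation shows that $q$ is a Codazzi tensor. A trace-free Codazzi tensor on $\mathbb S^2$ is the real part of a holomorphic quadratic differential, and so vanishes, as in Hopf's theorem.
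\end{proof}

\begin{lem}\label{nonres}
For any $h_0$, the metric $b^2h_0$ is non-resonant for all but countably many $b>0$. If $h_0$ has no conjugate points, it is non-resonant.
\end{lem}

\begin{proof}
The skew-adjoint operator $H$ has at most countably many eigenvalues on $L^2(S^*N)$, and the generator for $b^2h_0$ is conjugate to $b^{-1}H$. This proves the first statement.

For the second we use the vertical and horizontal gradients on $S^*N$, the negatives $\operatorname{div}^{\mathrm v}$, $\operatorname{div}^{\mathrm h}$ of their adjoints, and the Jacobi operator $R$. By \cite[Section~2]{PSU},
\[
[H,\nabla^{\mathrm v}]=-\nabla^{\mathrm h},\qquad [H,\nabla^{\mathrm h}]=R\nabla^{\mathrm v},\qquad \operatorname{div}^{\mathrm h}\nabla^{\mathrm v}-\operatorname{div}^{\mathrm v}\nabla^{\mathrm h}=(n-2)H .
\]
Let $Hu=iju$ and $V=\nabla^{\mathrm v}u$. Then $(H-ij)V=-\nabla^{\mathrm h}u$ and $(H-ij)^2V=-RV$. Without conjugate points the index form is nonnegative. Apply it to the field $s\mapsto\chi(s/T)e^{-i\omega s}V(\cG^sz)$, integrate over $z\in S^*N$, divide by $T$ and let $T\to\infty$. This gives
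\[
\|(H-i\omega)V\|^2-\langle RV,V\rangle\geq0\qquad\text{for all }\omega\in\R .
\]
The left side vanishes at $\omega=j$, so its derivative in $\omega$ vanishes there too. This means that $\langle\nabla^{\mathrm h}u,\nabla^{\mathrm v}u\rangle$ is real. The third identity then gives $(n-2)j\|u\|^2=0$.
\end{proof}

\end{document}
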